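# Zero divisors with full support: optimal regularity, arbitrary wavefront sets, and a threshold at Gevrey order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue constructed distributions of full support whose Hörmander product is zero. We show that both factors can be bounded functions in $H^{n/2}_{\rm loc}$, with any prescribed compatible wavefront sets having non-empty fibres. This answers two of his questions. We determine the exact range of Besov regularity and prove that such pairs are generic among all pairs with product zero. The construction extends to ultradifferentiable wavefront sets strictly above Gevrey order two. At order two it fails, by a support theorem for products that holds in every dimension.

## 1. Introduction

Let $M$ be a second countable smooth manifold of dimension $n\ge1$, with a fixed smooth positive density. A *zero divisor pair* will mean a pair $u,v\in\mathcal D'(M)$ with
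$$\operatorname{WF}(u)\cap(-\operatorname{WF}(v))=\emptyset,\qquad \operatorname{supp}u=\operatorname{supp}v=M,\qquad uv=0 .$$
A *full cone* is a closed conic subset of $T^*M\setminus0$ all of whose fibres are non-empty. A cone $\Gamma$ is *symmetric* if $\Gamma=-\Gamma$. Two cones $\Gamma,\Lambda$ are *compatible* if $\Gamma\cap(-\Lambda)=\emptyset$.

### Previous results

The best existence result I know is Delarue's [D, Theorem 5.2]. Let $\Gamma,\Lambda$ be compatible full cones. Assume that $\Lambda$ is *$H^s$-atomizable*: every non-empty open set contains the compact, nowhere dense support of a non-zero element of $H^s$ with wavefront set in $\Lambda$. Then there is a zero divisor pair with
$$u\in H^{n/2}_{\rm loc},\quad v\in H^s_{\rm loc},\quad \operatorname{WF}(u)\subset\Gamma,\quad\operatorname{WF}(v)\subset\Lambda .$$
Such pairs accumulate at $(f,0)$ for every smooth $f$ whose zero set has empty interior, and there are versions with positive factors.

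Atomizability is verified in [D] for particular cones $\Lambda$ and at best for all $s<-1/2$. For one-sided cones it rests on the null series of Kozma and Olevskiĭ [KO]. Delarue also proves the following obstruction [D, Theorem 1].

> **(D)** Neither member of a zero divisor pair is continuous on any non-empty open set.

In [D, §1.2] he asks three questions.

1. How large can the sum of the two Sobolev orders be? His construction gives $(n-1)/2-\varepsilon$.
2. Can both wavefront sets be confined to arbitrary compatible full cones, for example to the rays of contact forms?
3. Which further conditions exclude zero divisor pairs?

A related one-dimensional result is Malman's clumping theorem [M]. If $f\in L^2(\mathbb R)$ and $\int_t^\infty|\hat f|=O(e^{-c\sqrt t})$, then $f$ vanishes almost everywhere outside an open set on which $\log|f|$ is locally integrable. He also gives examples with sparse support and slower one-sided decay.

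### New results

**Theorem 1.** *Let $(\Gamma_a)_{a\in I}$ be a finite or countable family of full cones. There are measurable functions $u_a$ on $M$, with $|u_a|\le1$, such that:*

1. *$\operatorname{WF}(u_a)=\Gamma_a$, and in particular $\operatorname{supp}u_a=M$;*
2. *for $a\ne a'$ we have $u_au_{a'}=0$ almost everywhere, and also as a Hörmander product if $\Gamma_a,\Gamma_{a'}$ are compatible;*
3. *$u_a\in B^{n/p}_{p,q,\rm loc}(M)$ for all $1\le p\le\infty$ and $1<q\le\infty$, and in particular $u_a\in H^{n/2}_{\rm loc}(M)$;*
4. *$0\le u_a\le1$ whenever $\Gamma_a$ is symmetric.*

Thus atomizability is unnecessary, and the largest sum of Sobolev orders is exactly $n$. More generally, we obtain a complete classification.

**Corollary.** *Let $1\le p,q,\tilde p,\tilde q\le\infty$. A zero divisor pair with*
$$\operatorname{WF}(u)=\Gamma,\quad \operatorname{WF}(v)=\Lambda,\quad u\in B^s_{p,q,\rm loc},\quad v\in B^{\tilde s}_{\tilde p,\tilde q,\rm loc}$$
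*exists if and only if $\Gamma,\Lambda$ are compatible full cones and both triples of indices satisfy the condition*
$$s<n/p,\qquad\text{or}\qquad s=n/p\ \text{ and }\ q>1 .$$

Sufficiency follows from Theorem 1. Necessity follows from (D): all the other Besov spaces consist of continuous functions, and a distribution is smooth near any point where its wavefront set has empty fibre.

Our next result concerns Hörmander's finer wavefront sets $\operatorname{WF}_L\supset\operatorname{WF}$, attached to a weight sequence $L$ (see §2). The Gevrey class $G^s$ corresponds to $L_k=(k+1)^s$. Consider the condition
$$\inf_k\frac{L_k}{(k+1)^2}>0,\qquad \sup_k\frac{L_k}{(k+1)^2}=\infty. \tag{1}$$

**Theorem 2.** *Let $M$ be real analytic. Suppose that either $L$ satisfies (1), or $\sum_k1/L_k<\infty$ and all the $\Gamma_a$ are symmetric. Then in Theorem 1 we can also achieve $\operatorname{WF}_L(u_a)=\Gamma_a$ for all $a$.*

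For example, $L_k=(k+1)^2\log(k+e)$ handles all Gevrey orders $s>2$ at once. At order two the situation changes.

**Theorem 3.** *Let $M$ be real analytic, $u,v\in\mathcal D'(M)$ and $x_0\in M$. Suppose that some $X\in T_{x_0}M$ satisfies $\xi(X)>0$ for every $\xi$ in the fibre of $\operatorname{WF}_{G^2}(u)\cup\operatorname{WF}_{G^2}(v)$ over $x_0$. Then $uv$ is defined near $x_0$, and*
$$x_0\in\operatorname{supp}u\cap\operatorname{int}(\operatorname{supp}v)\quad\Longrightarrow\quad x_0\in\operatorname{supp}(uv).$$

Consequently, **among sequences with $L_k\ge c(k+1)^2$, the conclusion of Theorem 2 holds for all $M$ and all full cones if and only if $L_k/(k+1)^2$ is unbounded.** Indeed, in the bounded case $\operatorname{WF}_L=\operatorname{WF}_{G^2}$, and Theorem 3 excludes $\Gamma_1=\Gamma_2=\mathbb R_{>0}\,dx_1$ on $\mathbb R^n$.

For $n=1$ and $u,v\in L^2_{\rm loc}$, Theorem 3 can be deduced from Malman's theorem. Our proof is independent of it and covers all distributions in all dimensions. We do not determine the threshold for each individual pair of cones.

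Finally, let $X^r_\Gamma=\{u\in H^r_{\rm loc}(M):\operatorname{WF}(u)\subset\Gamma\}$, with the Sobolev and microlocal seminorms of [D] recalled in §2.

**Theorem 4.** *Let $\Gamma,\Lambda$ be compatible full cones, let $r,r'\le n/2$, and let $w\in\mathcal D'(M)$. The pairs with $\operatorname{supp}u=\operatorname{supp}v=M$ form a dense $G_\delta$ subset of the closed set*
$$Z_w=\{(u,v)\in X^r_\Gamma\times X^{r'}_\Lambda:\ uv=w\}.$$
*This remains true if we add to the definition of $Z_w$ the constraint $u\ge0$ (when $\Gamma\cap-\Gamma$ is full), the constraint $v\ge0$ (when $\Lambda\cap-\Lambda$ is full), or both.*

So the closure of the set of zero divisor pairs is exactly $Z_0$. This contains all parts of [D, Theorem 5.2], because $H^s$-atomizability forces $s\le n/2$, and atomizability by positive distributions forces $\Lambda\cap-\Lambda$ to be full.

### Method

We repeatedly cut a small open hole in the functions built so far, and then put a small smooth bump into the hole of one of them.

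That holes cost little in $X^{n/2}_\Gamma$ is Delarue's Proposition 3.5, which he proves by duality and applies to one factor. We cut holes in all the factors. We also construct the holes explicitly, which gives the uniform, Besov and ultradifferentiable bounds.

Several classical devices are used: logarithmic averaging over scales, singular inner functions of small mass, and oscillating bumps as in [H, Theorem 8.1.4]. Theorem 3 uses almost holomorphic extensions, in the tradition of Dyn'kin and Volberg, and a Carleman weight.

## 2. Conventions and standard facts

We put $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The *spectrum* of $f$ is $\operatorname{supp}\hat f$.

**Besov spaces** [T]. With Littlewood–Paley projections $\Delta_\nu$, $\nu\ge0$, the norm of $B^s_{p,q}$ is the $\ell^q$ norm of the sequence $2^{\nu s}\|\Delta_\nu f\|_p$. We have $B^s_{2,2}=H^s$, $B^n_{1,q}\subset B^{n/p}_{p,q}$ and $B^{n/p}_{p,1}\subset C^0$. Moreover
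$$\tfrac12\|f\|_1\le\|f\|_{B^n_{1,q}}\le C\|f\|_{W^{n+1,1}}. \tag{2}$$
Multiplication by a test function is bounded on these spaces, and their local versions are invariant under diffeomorphisms.

**Products** [H, §8.2], [Du, §1.3]. The microlocal seminorms on $X^r_\Gamma$ are $\sup_{\xi\in W,\,|\xi|\ge1}\langle\xi\rangle^k|\widehat{\chi u}(\xi)|$. Here $\chi$ is a test function in a chart, and $W$ is a closed cone with $(\operatorname{supp}\chi\times W)\cap\Gamma=\emptyset$. Together with the local $H^r$ seminorms they make $X^r_\Gamma$ a Fréchet space (see [D, Lemma 2.3]). Convergence in it means convergence in $H^r_{\rm loc}$ and in Hörmander's space $\mathcal D'_\Gamma$, and can be checked in any atlas. Mollifications of an element compactly supported in a chart converge to it in $X^r_\Gamma$.

For compatible cones, the product $\mathcal D'_\Gamma\times\mathcal D'_\Lambda\to\mathcal D'$ is jointly sequentially continuous. By mollification it agrees with the pointwise product on $L^2_{\rm loc}$. Also by mollification,
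$$\widehat{uv}=(2\pi)^{-n}\,\hat u*\hat v \tag{3}$$
if $u,v\in\mathcal E'(\mathbb R^n)$ and $\hat u,\hat v$ decrease rapidly outside a cone $\{\xi_1>\delta|\xi|\}$, $\delta>0$. The convolution integral is then absolutely convergent.

**The classes $C^L$** [H, §§8.4–8.5]. A *weight sequence* is a non-decreasing sequence with $L_0=1$, $L_k\ge k$ and $L_{k+1}\le CL_k$. The class $C^L$ consists of the smooth functions that locally satisfy $|\partial^\alpha f|\le C(CL_{|\alpha|})^{|\alpha|}$. It is an algebra containing the analytic functions, and it is stable under differentiation and analytic changes of variables. If $\sum1/L_k<\infty$, it contains cutoff functions with values in $[0,1]$ [H, Theorem 1.4.2].

By definition, $(x_0,\xi_0)\notin\operatorname{WF}_L(u)$ if there is a bounded sequence $w_k\in\mathcal E'$, equal to $u$ on a fixed neighbourhood of $x_0$, such that
$$|\hat w_k(\xi)|\le C(CL_k/|\xi|)^k$$
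on a fixed conic neighbourhood of $\xi_0$. This is invariant under analytic changes of variables.

We use one consequence of [H, Lemma 8.4.4]. If $\chi\in G^2$ has compact support and $W$ is a closed cone with $(\operatorname{supp}\chi\times W)\cap\operatorname{WF}_{G^2}(u)=\emptyset$, then for some $c>0$
$$|\widehat{\chi u}(\xi)|\le Ce^{-c|\xi|^{1/2}},\qquad\xi\in W. \tag{4}$$

**An auxiliary class.** For $L$ as in Theorem 2, we fix a weight sequence $\ell$ with
$$\sum_k1/\ell_k<\infty,\qquad \ell_k/L_k\to0 .$$
If (1) holds, we take $\ell_k=(k+1)^{3/2}$.

Otherwise, note that monotonicity and $\sum1/L_k<\infty$ give $k/L_k\to0$. So there are integers $k_m\to\infty$ with $\sum_{k}1/L_{\max(k,k_m)}\le2^{-m}$. Put $\ell_0=1$ and
$$1/\ell_k=\sum_{m\ge1}1/L_{\max(k,k_m)},\qquad k\ge1.$$
This sequence is non-decreasing and satisfies $\ell_{k+1}\le C\ell_k$. Also $\sum_{k\ge1}1/\ell_k\le1$, whence $\ell_k\ge k$. Finally, $L_k/\ell_k\ge\#\{m:k_m\le k\}\to\infty$.

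## 3. Cutting a hole

In this section we work in $\mathbb R^n$. Fix $0<\varepsilon<1$ and a unit vector $\xi_0$, and let $\Xi$ be either $\{\xi_0\}$ or $\{\pm\xi_0\}$. Put
$$\mathcal C=\{t\omega:\ t\ge0,\ |\omega|=1,\ \operatorname{dist}(\omega,\Xi)\le\varepsilon/2\},\qquad
\mathcal W=\{\xi\ne0:\ \operatorname{dist}(\xi/|\xi|,\Xi)\ge\varepsilon\},$$
and
$$\|d\|_*=\|d\|_{B^n_{1,1+\varepsilon}}+\sup_{k\ge0}\ \sup_{\xi\in\mathcal W}\ (|\xi|/L_k)^k\,|\hat d(\xi)| .$$
An empty supremum is $0$. An *$\varepsilon$-packet at $(x_0,\Xi)$* is a function $d\in C^\ell_c(B(x_0,\varepsilon))$ with $\|d\|_*\le\varepsilon$.

**Lemma 5.** *For every $f\in C^\ell_c(\mathbb R^n)$ there is $\eta>0$ with the following property. If $\|G\|_\infty\le2$, the spectrum of $G$ lies in $\mathcal C$, and $\|fG\|_{B^n_{1,1+\varepsilon}}\le\eta$, then $\|fG\|_*\le\varepsilon/2$.*

*Proof.* Choose a Schwartz function $\kappa$ with $\hat\kappa=1$ near $0$ and $\operatorname{supp}\hat\kappa\subset B(0,1/2)$. Define $K_j$ by $\hat K_j(\zeta)=-i\zeta_j|\zeta|^{-2}(1-\hat\kappa(\zeta))$. This is a symbol of order $-1$, so $\|\Delta_\nu K_j\|_1\le C2^{-\nu}$ and $K_j\in L^1$.

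If $E$ is bounded and has spectrum in $\{|\zeta|\ge1\}$, then $\kappa*E=0$, and hence $E=\sum_j\partial_j(K_j*E)$. Since also $\kappa*(K_j*E)=0$, this identity can be iterated. Integrating by parts and rescaling, we get
$$\Big|\int fE\Big|\le(C/\lambda)^k\,\|E\|_\infty\max_{|\alpha|=k}\|\partial^\alpha f\|_1$$
whenever $E$ has spectrum in $\{|\zeta|\ge\lambda\}$.

For $\xi\in\mathcal W$ we have $\operatorname{dist}(\xi,\mathcal C)\ge c|\xi|$. Taking $E=Ge^{-ix\cdot\xi}$ gives
$$|\xi|^k|\widehat{fG}(\xi)|\le C(C\ell_k)^k,\qquad \xi\in\mathcal W,$$
with $C$ independent of $G$ and $k$. The right side is at most $\frac\varepsilon4L_k^k$ for all $k\ge k_0$, where $k_0\ge1$ is independent of $G$. For $k<k_0$ and $\eta\le1/2$, (2) gives
$$|\xi|^k|\widehat{fG}|=\big(|\xi|^{k_0}|\widehat{fG}|\big)^{k/k_0}\,|\widehat{fG}|^{1-k/k_0}\le C'(2\eta)^{1/k_0}\quad\text{on }\mathcal W.$$
Choose $\eta\le\varepsilon/4$ so small that this is at most $\varepsilon/4$. ∎

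Fix a smooth probability density $\sigma$ with compact support in $\{\omega\ne0:\ |\omega/|\omega|-\xi_0|<\varepsilon/2\}$. For a bounded smooth function $h$ on $\mathbb R$ and $J\in\mathbb N$, set
$$T_Jh(x)=\frac1J\sum_{j=1}^J\int h(2^jx\cdot\omega)\,\sigma(\omega)\,d\omega .$$
The following properties are immediate.

- $T_J1=1$, and $T_J$ preserves the inequalities $|h|\le1$ and $h\ge0$.
- If $h=0$ near $0$, then $T_Jh=0$ near $0$.
- $\|\partial^\alpha T_Jh\|_\infty\le C_J^{|\alpha|}\|h^{(|\alpha|)}\|_\infty$. By the local form of this bound, $T_J$ preserves $C^\ell$.
- The spectrum of $T_Jh$ lies in $\mathcal C$ if $\Xi=\{\pm\xi_0\}$, or if the spectrum of $h$ lies in $[0,\infty)$. Indeed, the spectrum of $h(x\cdot\omega)$ lies in $(\operatorname{supp}\hat h)\,\omega$.

**Lemma 6.** *Suppose that $\hat h$ is a bounded, rapidly decreasing function. Then for $f\in C_c^\infty(\mathbb R^n)$ and $q>1$,*
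$$\|fT_Jh\|_{B^n_{1,q}}\le CJ^{1/q-1},$$
*with $C$ independent of $J$.*

*Proof.* Put
$$\psi(x)=\int h(x\cdot\omega)\sigma(\omega)\,d\omega=\frac1{2\pi}\int\hat h(\tau)\,\hat\sigma(-\tau x)\,d\tau .$$
All derivatives of $\psi$ are bounded. Since $\hat h$ is bounded and $\hat\sigma$ is a Schwartz function, we also have
$$|\partial^\alpha\psi(x)|\le C_\alpha\int|\tau|^{|\alpha|}\langle\tau x\rangle^{-|\alpha|-2}d\tau=C'_\alpha|x|^{-1-|\alpha|}.$$
A dyadic partition of unity therefore gives $\psi(x)=\sum_{m\ge0}2^{-m}b_m(2^{-m}x)$. Here the $b_m$ are supported in a fixed ball and are bounded in each $C^k$, uniformly in $m$. Thus
$$J\,fT_Jh=\sum_{m\ge0}2^{-m}f\sum_{j=1}^Jb_m(2^{j-m}\,\cdot\,).$$

Fix $m$. By (2), the terms $f\,b_m(2^{j-m}\cdot)$ with $j<m$ have total norm at most $Cm$. For $k=j-m\ge0$ we have
$$2^{\nu n}\|\Delta_\nu[b_m(2^k\cdot)]\|_1\le C2^{-|\nu-k|}.$$
For $\nu\le k$ this follows from $\|b_m(2^k\cdot)\|_1\le C2^{-kn}$. For $\nu>k$ it follows from $\|\Delta_\nu g\|_1\le C2^{-\nu(n+1)}\|\nabla^{n+1}g\|_1$.

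By Young's inequality for sequences, the sum over at most $J$ distinct values of $k$ has norm at most $CJ^{1/q}$. Multiplying by $f$ and summing over $m$, we obtain the bound $C\sum_m2^{-m}(m+J^{1/q})\le CJ^{1/q}$. ∎

For one-sided cones we need functions with spectrum in $[0,\infty)$ that almost vanish near $0$. For $0<\gamma\le1$ and $N\in\mathbb N$, put
$$g_0(z)=\Big(\frac z{z+i}\Big)^{3n+3},\qquad g_N(z)=g_0(z)\exp\Big(\frac{-i\gamma}{z+i/N}\Big),\qquad R_{N,k}=2N^{1/2}(k+N)^{3/2}.$$

**Lemma 7.**

(a) *On $\mathbb R$, the function $g_N$ is real analytic, satisfies $|g_N|\le1$, and has spectrum in $[0,\infty)$.*

(b) *$\|g_N-g_0\|_{C^{n+1}(\mathbb R)}\le C\gamma$, with $C$ independent of $N$ and $\gamma$.*

(c) *There is a compactly supported $\theta_N\in G^{3/2}(\mathbb R)$, with $0\le\theta_N\le1$ and $\theta_N=1$ near $0$, such that*
$$\|(\theta_Ng_N)^{(k)}\|_\infty\le e^{-\gamma N/50}(2R_{N,k})^k\qquad(k\ge0).$$

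(d) *Assume (1). For all $A,b>0$ there are arbitrarily large $N$ such that $(AR_{N,k})^k\le e^{bN}L_k^k$ for all $k\ge0$.*

*Proof.* (a) We have $|g_0|\le1$ on $\{\operatorname{Im}z\ge-1/2\}$, and
$$|e^{-i\gamma/w}|=\exp(-\gamma\operatorname{Im}w/|w|^2). \tag{5}$$
So $g_N$ is holomorphic near the closed upper half-plane and bounded by $1$ on it. This gives (a).

(b) Let $t\in\mathbb R\setminus\{0\}$, $w=t+i/N$ and $S=e^{-i\gamma/w}$. Then $|S|\le1$, $|w|\ge|t|$ and $|S-1|\le\gamma/|t|$. For $k\ge1$ we have $S^{(k)}=S\sum_{j=1}^kc_{kj}\gamma^jw^{-k-j}$, with numerical constants $c_{kj}$. Hence, for $0\le k\le n+1$,
$$|(S-1)^{(k)}|\le C\gamma\max(1,|t|^{-2n-2}),\qquad |g_0^{(k)}|\le C\min(1,|t|^{2n+2}).$$
Leibniz's rule gives (b).

(c) Put $d_j=1/R_{N,j}$, so that $\sum_{j\ge1}d_j\le1/N$. Let $\theta_N$ be the convolution of $1_{[-2/N,2/N]}$ with the uniform probability densities on $[-d_j,d_j]$ for all $j\ge1$ (cf. [H, Theorem 1.3.5]). It equals $1$ on $[-1/N,1/N]$ and vanishes outside $[-3/N,3/N]$. Differentiating each of the first $k$ densities once gives
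$$|\theta_N^{(k)}|\le(d_1\cdots d_k)^{-1}\le R_{N,k}^k.$$
In particular $\theta_N\in G^{3/2}$.

Let $t\in[-3/N,3/N]$ and $|z-t|\le1/(2N)$. Then $w=z+i/N$ satisfies $\operatorname{Im}w\ge1/(2N)$ and $|w|\le5/N$. By (5), $|g_N(z)|\le e^{-\gamma N/50}$. Cauchy's inequality gives
$$|g_N^{(k)}(t)|\le k!\,(2N)^ke^{-\gamma N/50}\le R_{N,k}^k\,e^{-\gamma N/50}.$$
Leibniz's rule gives (c).

(d) The case $k=0$ is trivial. For $k\ge1$ put $t=k/N$. Since $L_k\ge ck^2$,
$$\frac{AR_{N,k}}{L_k}\le\varrho(t):=\frac{2A(1+t)^{3/2}}{c\,t^2}.$$
Choose $t_1\ge1$ such that $\varrho\le1$ on $[t_1,\infty)$. Choose $P\in\mathbb N$ such that $t\log\varrho(t)\le b$ on $(0,1/P]$. In these two ranges of $t$, the claim holds for every $N$.

By (1) there are arbitrarily large $k_*$ with $L_{k_*}\ge2A(1+t_1)^{3/2}P^2k_*^2$. Take $N=Pk_*$. If $1/P\le t\le t_1$, then $k\ge k_*$, and so $L_k\ge L_{k_*}\ge AR_{N,k}$. ∎

**Proposition 8.** *Assume that $\Xi=\{\pm\xi_0\}$, or that $\Xi=\{\xi_0\}$ and (1) holds. Let $F\in C^\ell(B(x_0,\varepsilon))$. Then there is $m\in C^\ell(\mathbb R^n)$ such that*
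$$|m|\le1,\qquad m=0\text{ near }x_0,\qquad \operatorname{supp}(m-1)\subset B(x_0,\varepsilon),$$
*and $(m-1)F$ is an $\varepsilon$-packet at $(x_0,\Xi)$. If $\Xi=\{\pm\xi_0\}$, we can take $0\le m\le1$.*

*Proof.* Translate so that $x_0=0$. Choose $\beta\in C_c^\ell(B(0,\varepsilon))$ with $0\le\beta\le1$ and $\beta=1$ near $0$. Put $f=\beta F$, and let $\eta$ be given by Lemma 5.

It suffices to find $J$ and $g\in C^\ell(\mathbb R)$ such that $|g|\le1$, $g=0$ near $0$, and
$$\|fT_J(1-g)\|_*\le\varepsilon, \tag{6}$$
with $g\ge0$ in the symmetric case. Indeed, $m=1-\beta+\beta T_Jg$ then has all the required properties.

*Case $\Xi=\{\pm\xi_0\}$.* Take $g=1-\theta$, where $\theta\in C^\ell_c(\mathbb R)$, $0\le\theta\le1$, and $\theta=1$ near $0$. Lemmas 6 and 5 give (6) for large $J$.

*Case $\Xi=\{\xi_0\}$.* Here $C^\ell=G^{3/2}$. We take $g=(1-\theta_N)g_N$, and choose $J$, $\gamma$ and $N$ in this order.

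The function $1-g_0$ is a linear combination of the functions
$$(1-it)^{-j}=\frac1{(j-1)!}\int_0^\infty\tau^{j-1}e^{-\tau}e^{it\tau}\,d\tau,\qquad 1\le j\le3n+3 .$$
So Lemma 6 applies, and we can fix $J$ with $\|fT_J(1-g_0)\|_{B^n_{1,1+\varepsilon}}\le\eta/2$.

By Lemma 7(b) and (2), we can next fix $\gamma$ such that $\|fT_J(1-g_N)\|_{B^n_{1,1+\varepsilon}}\le\eta$ for every $N\ge1$. Lemmas 7(a) and 5 give
$$\|fT_J(1-g_N)\|_*\le\varepsilon/2\qquad\text{for every }N\ge1.$$

It remains to bound $r_N=fT_J(\theta_Ng_N)$. Since $\ell_k\le R_{N,k}$, Lemma 7(c) and Leibniz's rule give a constant $A$, independent of $N$ and $k$, such that
$$\max_{|\alpha|=k}\|\partial^\alpha r_N\|_1+\sup_\xi|\xi|^k|\hat r_N(\xi)|\le Ae^{-\gamma N/50}(AR_{N,k})^k .$$
By Lemma 7(d), there are arbitrarily large $N$ for which the right side is at most $Ae^{-\gamma N/100}L_k^k$ for all $k$. For these $N$, (2) gives $\|r_N\|_*\le Ce^{-\gamma N/100}$. Choose one with $\|r_N\|_*\le\varepsilon/2$. Since $1-g=(1-g_N)+\theta_Ng_N$, (6) follows. ∎

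## 4. Proof of Theorems 1 and 2

Every smooth manifold has a compatible real analytic structure [W]. So Theorem 1 follows from Theorem 2 with $L_k=(k+1)^3$, and we prove Theorem 2.

**Tasks.** Choose a countable, locally finite family of analytic charts $\Omega_\mu$, and compact sets $K_\mu\subset\Omega_\mu$ covering $M$. Identify $\Omega_\mu$ with an open subset of $\mathbb R^n$. Choose $\rho_\mu>0$ such that the closed $\rho_\mu$-neighbourhood of $K_\mu$ lies in $\Omega_\mu$. Let $Q_{a,\mu}$ be a countable dense subset of the compact set
$$S_{a,\mu}=\{(x,\xi)\in\Gamma_a:\ x\in K_\mu,\ |\xi|=1\}.$$
For each $(x,\xi)\in Q_{a,\mu}$, fix a sequence of cutoffs in $C_c^\infty(\Omega_\mu)$, each equal to $1$ near $x$, whose supports shrink to $x$.

A *task* is a tuple $(a,\mu,x,\xi,\chi)$ with $(x,\xi)\in Q_{a,\mu}$ and $\chi$ in the corresponding sequence. List the tasks as $(a_j,\mu_j,x_j,\xi_j,\chi_j)$, $j\ge1$, so that each occurs infinitely often.

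**Induction.** Put $u_a^0=0$ for all $a$. We construct functions $u_a^j\in C^\ell_c(M)$ and numbers $\lambda_j\ge j$ with the following properties.

(i) For each $j$, only finitely many $u^j_a$ are non-zero. Moreover $|u_a^j|\le1$, $u^j_au^j_{a'}=0$ for $a\ne a'$, and $u_a^j\ge0$ if $\Gamma_a$ is symmetric.

(ii) For $1\le k\le j$, computing in the chart $\Omega_{\mu_k}$,
$$\big|\widehat{\chi_ku^j_{a_k}}(\lambda_k\xi_k)\big|>\lambda_k^{-n-3}.$$

(iii) In the chart $\Omega_{\mu_j}$, the difference $u_a^j-u_a^{j-1}$ is a sum of at most two $\varepsilon_j$-packets at $(x_j,\Xi_{a,j})$, extended by zero to $M$. Here $\varepsilon_j\le\min(2^{-j},\rho_{\mu_j})$ and $\{x_j\}\times\Xi_{a,j}\subset S_{a,\mu_j}$.

Suppose that step $j-1$ is complete. The finitely many strict inequalities (ii) with $k<j$ are open conditions in $L^1_{\rm loc}(M)$. By (2), we can choose $\varepsilon_j\le\min(2^{-j},\rho_{\mu_j})$ so small that they survive every change of the form (iii).

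We work in the chart $\Omega_{\mu_j}$. For each $a$, choose a unit covector $\zeta_a$ in the fibre of $\Gamma_a$ over $x_j$, with $\zeta_{a_j}=\xi_j$. Put $\Xi_{a,j}=\{\pm\zeta_a\}$ if $\Gamma_a$ is symmetric, and $\Xi_{a,j}=\{\zeta_a\}$ otherwise.

Apply Proposition 8 to each non-zero $u_a^{j-1}$, and multiply $u_a^{j-1}$ by the resulting function $m$. The functions $\tilde u_a$ so obtained, with the zero functions left unchanged, satisfy (i). They all vanish on a common ball $B\subset B(x_j,\varepsilon_j)$ centred at $x_j$. Shrink $B$ so that $\chi_j=1$ on $B$.

Choose a non-zero $b\in C^\ell_c(B)$ with $0\le b\le1$. For $\lambda\ge1$ put
$$G_\lambda(x)=\begin{cases}\tfrac12\lambda^{-n-2}\big(1+\cos(\lambda x\cdot\xi_j)\big)&\text{if }\Gamma_{a_j}\text{ is symmetric},\\ \lambda^{-n-2}e^{i\lambda x\cdot\xi_j}&\text{otherwise}.\end{cases}$$
Since $\|bG_\lambda\|_{W^{n+1,1}}=O(1/\lambda)$, Lemma 5 shows that $bG_\lambda$ is an $\varepsilon_j$-packet at $(x_j,\Xi_{a_j,j})$ for large $\lambda$.

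The Fourier transform of $\chi_j(\tilde u_{a_j}+bG_\lambda)$ at $\lambda\xi_j$ equals $c\lambda^{-n-2}+O(\lambda^{-\infty})$, where $c=\frac14\int b$ or $c=\int b$ respectively. Hence, for sufficiently large $\lambda_j$, the functions
$$u^j_{a_j}=\tilde u_{a_j}+bG_{\lambda_j},\qquad u^j_a=\tilde u_a\quad(a\ne a_j)$$
satisfy (i)–(iii).

**The limit.** Let $w_{a,\mu}$ be the sum of all the packets added to the $a$-th function at the steps with $\mu_j=\mu$. For each $q>1$ we have $1+\varepsilon_j\le q$ for large $j$. So this series converges absolutely in $B^n_{1,q}(\mathbb R^n)$ and in $L^1$. Its sum has compact support in $\Omega_\mu$.

Thus $u_a^j$ converges in $L^1_{\rm loc}$ to the locally finite sum $u_a=\sum_\mu w_{a,\mu}$, which lies in $B^n_{1,q,\rm loc}$ for all $q>1$. This gives assertion 3 of Theorem 1. The bound $|u_a|\le1$ and assertions 2 and 4 follow from (i).

**Proof that $\Gamma_a\subset\operatorname{WF}(u_a)$.** Suppose that some $(x,\xi)\in Q_{a,\mu}$ is not in $\operatorname{WF}(u_a)$. Then $\widehat{\chi u_a}(\lambda\xi)=O(\lambda^{-\infty})$ for every cutoff $\chi$ supported sufficiently near $x$. Take such a $\chi$ from the chosen sequence.

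The task $(a,\mu,x,\xi,\chi)$ occurs at infinitely many steps $k$. Letting $j\to\infty$ in (ii) gives $|\widehat{\chi u_a}(\lambda_k\xi)|\ge\lambda_k^{-n-3}$ at each of them, a contradiction. Since $\operatorname{WF}(u_a)$ is closed and conic, it contains $\Gamma_a$.

**Proof that $\operatorname{WF}_L(u_a)\subset\Gamma_a$.** It suffices to treat each $w_{a,\mu}$. Let $y\in\Omega_\mu$, $|\zeta|=1$ and $(y,\zeta)\notin\Gamma_a$. By compactness there is $\delta>0$ such that every $(x,\xi)\in S_{a,\mu}$ satisfies $|x-y|\ge2\delta$ or $|\xi-\zeta|\ge2\delta$. Split the packets of $w_{a,\mu}$ into three groups.

- Those with $\varepsilon_j\ge\delta$ are finite in number, and they lie in $C^\ell\subset C^L$.
- Those with $\varepsilon_j<\delta$ and $|x_j-y|\ge2\delta$ vanish on $B(y,\delta)$.
- The others have $\varepsilon_j<\delta$ and $\operatorname{dist}(\zeta,\Xi_{a,j})\ge2\delta$.

Let $w\in\mathcal E'$ be the sum of the third group. By the definition of a packet,
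$$|\hat w(\xi)|\le2(L_k/|\xi|)^k\qquad\text{for all }k\text{ and all }\xi\ne0\text{ with }\big|\xi/|\xi|-\zeta\big|<\delta .$$
Hence $(y,\zeta)\notin\operatorname{WF}_L(w_{a,\mu})$.

We have shown that $\Gamma_a\subset\operatorname{WF}(u_a)\subset\operatorname{WF}_L(u_a)\subset\Gamma_a$. This completes the proof. ∎

## 5. Proof of Theorem 3

We begin with a lemma in one complex variable. We use the following standard fact. Let $D$ be a domain contained in a disc of radius $1$, and let $F$ be $C^1$ near $\overline D$. Subtracting the Cauchy transform of $1_D\bar\partial F$ from $F$ gives a function $F_0$, holomorphic in $D$ and continuous on $\overline D$, with
$$|F-F_0|\le2\sup_D|\bar\partial F|. \tag{7}$$

**Lemma 9.** *Let $A,c>0$ and $N\in\mathbb N$. There are $h_0,\gamma,C>0$, depending only on $A,c,N$, with the following property. Let $F,G$ be $C^1$ on the strip $0<\operatorname{Im}z<3$, and suppose that*
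$$|F|,\,|G|\le A(\operatorname{Im}z)^{-N},\qquad |\bar\partial F|,\,|\bar\partial G|,\,|FG|\le Ae^{-c/\operatorname{Im}z}.$$
*If $0<h\le h_0$ and $|G(ih)|\ge h$, then*
$$|F(i(y+h))|\le Cy^{-2N}e^{-\gamma/y}\qquad\text{for }h\le y\le1 .$$

*Proof.* Throughout, $h$ is small in terms of $A,c,N$.

*Step 1: $F$ is small near $ih$.* Apply (7) to $F$ and $G$ on the disc $|z-ih|<h/2$. We obtain holomorphic functions $F_0,G_0$ within $2Ae^{-2c/(3h)}$ of $F,G$. They satisfy
$$|F_0|\le B:=Ch^{-N},\qquad|F_0G_0|\le e^{-c/(2h)},\qquad|G_0(ih)|\ge h/2 .$$
By subharmonicity, the mean of $\log|G_0|$ over the boundary circle is at least $\log(h/2)$. So the mean of the non-positive function $\log(|F_0|/B)$ is at most $-c/(2h)+O(\log(1/h))$.

For points of the concentric disc of half the radius, the normalized Poisson kernel is at least $1/3$. Hence $\log|F_0|\le-c/(6h)+O(\log(1/h))$ on that disc. It follows that
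$$|F(z)|\le e^{-c/(8h)}\qquad\text{for }|z-ih|\le h/4. \tag{8}$$

*Step 2: the smallness propagates upwards.* Put $\gamma=c/32$ and
$$D=\{w:\ |w-i|<1,\ |w|>h/4\},\qquad H(w)=w^{2N}e^{i\gamma/w}F(w+ih).$$
Note that $|e^{i\gamma/w}|=\exp(\gamma\operatorname{Im}w/|w|^2)$.

- On the part of $\partial D$ where $|w-i|=1$, we have $|w|^2=2\operatorname{Im}w$. So $|H|\le2^NAe^{\gamma/2}$ there.
- On the part where $|w|=h/4$, (8) gives $|H|\le e^{4\gamma/h-c/(8h)}=1$.
- In $D$ we have $\operatorname{Im}w+h\le5|w|$. So $|\bar\partial H|\le4^NAe^{(\gamma-c/5)/|w|}\le4^NA$.

By (7) and the maximum principle, $|H|\le C$ in $D$, with $C$ independent of $h$. Now take $w=iy$. ∎

*Proof of Theorem 3.* We assume that $uv=0$ near $x_0$ and that $x_0\in\operatorname{int}(\operatorname{supp}v)$. We show that $u=0$ near $x_0$.

**Localization.** We may assume $X\ne0$, since otherwise the fibres are empty and any $X$ will do. Choose analytic coordinates with $x_0=0$ and $X=e_1$. Wavefront sets are closed, so over a neighbourhood of $0$ both $G^2$ wavefront sets lie in $\{\xi_1>\delta|\xi|\}$ for some $\delta>0$. In particular, the product is defined there.

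Multiply $u$ and $v$ by a $G^2$ cutoff of small support that equals $1$ near $0$. We may then assume that $u,v\in\mathcal E'(\mathbb R^n)$, that $uv=0$, and that $\operatorname{supp}v$ contains an open ball $\Omega\ni0$. By (4), there are $N_0\in\mathbb N$ and $b>0$ such that
$$|\hat u|+|\hat v|\le C\langle\xi\rangle^{N_0}\ \text{ everywhere},\qquad|\hat u|+|\hat v|\le Ce^{-2b|\xi|^{1/2}}\ \text{ for }\xi_1\le\delta|\xi|. \tag{9}$$

**Almost holomorphic extensions.** Put $\tau=b^2/4$. Choose a smooth $\kappa:\mathbb R\to[0,1]$ with $\kappa=1$ on $[-\tau,\infty)$ and $\kappa=0$ on $(-\infty,-b^2]$. For $0<y<3$, define $U(x,y)$ by its Fourier transform in $x$:
$$\hat U(\xi,y)=e^{-y\xi_1}\kappa(y^2\xi_1)\,\hat u(\xi).$$
Define $V$ from $v$ in the same way.

Where $y^2\xi_1\ge-b^2$, we have $-y\xi_1\le b|\xi|^{1/2}$. So (9) gives
$$|\hat U|+|\hat V|\le C\langle\xi\rangle^{N_0}e^{-\delta y|\xi|}+Ce^{-b|\xi|^{1/2}}.$$
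The functions $U,V$ are smooth. By dominated convergence, $U(\cdot,y)\to u$ and $V(\cdot,y)\to v$ in $\mathcal S'$ as $y\to0$. With $N=N_0+n$, and with $c>0$ allowed to decrease from line to line,
$$\int(|\hat U|+|\hat V|)\,d\xi\le Cy^{-N},\qquad\int_{|\xi|\ge\tau/(2y^2)}(|\hat U|+|\hat V|)\,d\xi\le Ce^{-c/y}. \tag{10}$$

Let $\bar\partial=\frac12(\partial_{x_1}+i\partial_y)$. The Fourier transform of $\bar\partial U$ is $iy\xi_1\kappa'(y^2\xi_1)e^{-y\xi_1}\hat u$. It is supported in $\{\xi_1\le-\tau/y^2\}$ and is bounded by $C|\xi|e^{-b|\xi|^{1/2}}$. The same holds for $V$. Hence
$$|U|,\,|V|\le Cy^{-N},\qquad|\bar\partial U|,\,|\bar\partial V|\le Ce^{-c/y}. \tag{11}$$

**The product $UV$ is exponentially small.** By (3) we have $\hat u*\hat v=0$. Therefore
$$(2\pi)^n\widehat{UV}(\xi,y)=e^{-y\xi_1}\int\Big[\kappa(y^2\eta_1)\,\kappa\big(y^2(\xi_1-\eta_1)\big)-1\Big]\hat u(\eta)\,\hat v(\xi-\eta)\,d\eta .$$
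The bracket vanishes unless $\eta_1\le-\tau/y^2$ or $\xi_1-\eta_1\le-\tau/y^2$. By (9), the integral is bounded in modulus by
$$C\langle\xi\rangle^{N_0}\int_{|\eta|\ge\tau/y^2}\langle\eta\rangle^{N_0}e^{-2b|\eta|^{1/2}}d\eta\le C\langle\xi\rangle^{N_0}e^{-b\sqrt\tau/y}=C\langle\xi\rangle^{N_0}e^{-2\tau/y}.$$
On the ball $|\xi|\le\tau/y^2$ we have $e^{-y\xi_1}\le e^{\tau/y}$. So the integral of $|\widehat{UV}|$ over this ball is at most $Ce^{-c/y}$.

If $|\xi|>\tau/y^2$, then one of $|\eta|$ and $|\xi-\eta|$ exceeds $\tau/(2y^2)$. By (10), the integral of $|\hat U|*|\hat V|$ over these $\xi$ is at most $Cy^{-N}e^{-c/y}$. Altogether,
$$|UV|\le Ce^{-c/y}. \tag{12}$$

**Conclusion.** Let $x\in\Omega$. There are points $x^j\to x$ and numbers $h_j\to0^+$ with $|V(x^j,h_j)|\ge h_j$. Otherwise $V(\cdot,y)$ would tend to $0$ uniformly near $x$, contradicting $x\in\operatorname{supp}v$.

By (11) and (12), Lemma 9 applies to
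$$F(z)=U\big(x^j+(\operatorname{Re}z)e_1,\operatorname{Im}z\big),\qquad G(z)=V\big(x^j+(\operatorname{Re}z)e_1,\operatorname{Im}z\big),$$
with constants independent of $x$ and $j$. For fixed $y\in(0,1]$ and large $j$, it gives $|U(x^j,y+h_j)|\le Cy^{-2N}e^{-\gamma/y}$. Letting $j\to\infty$, we obtain
$$|U(x,y)|\le Cy^{-2N}e^{-\gamma/y}\qquad(x\in\Omega,\ 0<y\le1).$$
Letting $y\to0$ shows that $u=0$ on $\Omega$. ∎

## 6. Proof of Theorem 4

We use $L_k=(k+1)^3$ and $\ell_k=(k+1)^{3/2}$. Each perturbation below takes place in a single smooth chart, so no analytic structure is needed.

**Packets are small in $X^r_\Gamma$.** Let $\{x_0\}\times\Xi\subset\Gamma$, and let $d_\varepsilon$ be $\varepsilon$-packets at $(x_0,\Xi)$. We claim that $d_\varepsilon\to0$ in $X^r_\Gamma$ as $\varepsilon\to0$.

First, $\|d_\varepsilon\|_{H^{n/2}}\le C\|d_\varepsilon\|_{B^n_{1,2}}\le C\varepsilon$. Next, consider a microlocal seminorm in the same chart, with data $\chi,W,k$. If $x_0\notin\operatorname{supp}\chi$, then $\chi d_\varepsilon=0$ for small $\varepsilon$.

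Otherwise, $\Xi$ has a closed conic neighbourhood $W'$ disjoint from $W$. For small $\varepsilon$ we have $|\hat d_\varepsilon|\le2\varepsilon$ everywhere, and $|\hat d_\varepsilon(\eta)|\le C_k\varepsilon\langle\eta\rangle^{-k}$ outside $W'$. Also $|\xi-\eta|\ge c|\xi|$ for $\xi\in W$ and $\eta\in W'$. Splitting the convolution $\hat\chi*\hat d_\varepsilon$ into the parts $\eta\in W'$ and $\eta\notin W'$ gives $|\widehat{\chi d_\varepsilon}(\xi)|\le C\varepsilon\langle\xi\rangle^{-k}$ on $W$. This proves the claim.

**Baire's theorem.** The product is sequentially continuous, so $Z_w$ is a closed subset of a Fréchet space. The positivity constraints are closed as well. Let $O$ range over a countable base of non-empty chart domains. The sets
$$\{(u,v)\in Z_w:\ u|_O\ne0\},\qquad\{(u,v)\in Z_w:\ v|_O\ne0\}$$
are open in $Z_w$, and their intersection over all $O$ is the set of pairs with full supports. By Baire's theorem and symmetry, it suffices to show that the second set is dense.

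Let $(u,v)\in Z_w$ with $v|_O=0$. Choose $x_0\in O$ and $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Mollifying $\chi u$ with a non-negative kernel in $C^\ell_c$ gives $F\in C^\ell_c(O)$ as close to $\chi u$ in $X^r_\Gamma$ as we wish.

Choose $\Xi$ with $\{x_0\}\times\Xi\subset\Gamma$, taking $\Xi=\{\pm\xi_0\}$ if the constraint $u\ge0$ is imposed. Apply Proposition 8 to $F$ with small $\varepsilon$, and put
$$u'=(1-\chi)u+mF .$$
By the claim, $u'$ is as close to $u$ as we wish. It vanishes on a ball $B\subset O$ around $x_0$, and it is non-negative if this is required. Moreover, $u'-u$ has compact support in $O$, where $v=0$. Hence $u'v=uv=w$.

Take a non-zero $b\in C_c^\infty(B)$ with $b\ge0$, and put $v'=v+tb$ with $t>0$ small. Then $u'v'=w$ and $v'|_O\ne0$, and $v'\ge0$ if $v\ge0$. This proves density. ∎

## References

- **[D]** B. Delarue, *Distributional zero divisors with full support*, arXiv:2608.24788 (2026).
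- **[Du]** J. J. Duistermaat, *Fourier Integral Operators*, Birkhäuser, 1996.
- **[H]** L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
- **[KO]** G. Kozma and A. Olevskiĭ, *Analytic representation of functions and a new quasi-analyticity threshold*, Ann. of Math. 164 (2006), 1033–1064.
- **[M]** B. Malman, *Spectral clumping for functions decreasing rapidly on a half-line*, arXiv:2310.20188 (2023).
- **[T]** H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
- **[W]** H. Whitney, *Differentiable manifolds*, Ann. of Math. 37 (1936), 645–680.
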